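\documentclass[aps,pre,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dimL}{\dim_{\rm L}}

\begin{document}

\title{Exact Lyapunov dimension of the H\'{e}non attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known formula for the Lyapunov dimension of the H\'{e}non map is exact for
invariant sets containing the equilibrium $O_-$, which lies outside the
attractor. In this work it is proved that, for the canonical parameters $a=1.4$,
$b=0.3$, the Lyapunov dimension of the attractor itself is attained at the other
equilibrium $O_+$ and equals $1.35209\ldots$ This establishes the Eden conjecture
for the H\'{e}non attractor, for which there was only numerical evidence.
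The proof is analytical and uses an explicit state-dependent metric. It also
covers all nearby parameters, and every $a\in(3/4,2)$ with small $b>0$.
In addition, the estimate $1+\ln2/(\ln2-\ln|b|)$ is obtained for every attractor
of the dissipative H\'{e}non map, and the formula for sets containing $O_-$ is
corrected for negative $b$.
\end{abstract}

\maketitle

\section{Introduction}

In 1976, looking for a simple model of the chaos in the Lorenz system,
M.~H\'{e}non~\cite{Henon} proposed a quadratic map of the plane. After a rescaling
of coordinates it reads
\begin{equation}\label{henon}
  \varphi(x,y)=(a+by-x^2,\;x),\qquad 0<|b|<1 .
\end{equation}
For $a=1.4$, $b=0.3$ he found a quadrilateral $\Pi$ that is mapped into
itself.\footnote{In H\'{e}non's coordinates $(x/a,\,by/a)$ its vertices are
$(-1.33,0.42)$, $(1.32,0.133)$, $(1.245,-0.14)$, $(-1.06,-0.5)$.}
The set $\mathcal A=\bigcap_{t\ge0}\varphi^t(\Pi)$ is called the
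\emph{H\'{e}non attractor}. It contains one equilibrium of the map, $O_+$, and does
not contain the other one, $O_-$.

The Hausdorff dimension of such a set is bounded by its Lyapunov dimension
\cite{KaplanY,DouadyO,Kuznetsov}, and the \emph{Eden conjecture}~\cite{Eden} says
that the latter is attained at an equilibrium or a periodic orbit.
Hunt~\cite{Hunt} obtained the upper estimate $\approx1.523$ for $\dimL\mathcal A$.
For $b>0$, Leonov~\cite{Leonov} found the exact Lyapunov dimension of invariant sets
containing $O_-$, which is $1.495\ldots$ for the canonical parameters.
Kuznetsov, Leonov and Mokaev~\cite{KLM} revisited this formula and stated it for
both signs of $b$. Since $O_-\notin\mathcal A$, it gives only an upper estimate for
the attractor.

Later progress came from numerical optimization of metrics.
Louzeiro et~al.~\cite{Louzeiro} reached $1.435$. Anikushin and
Romanov~\cite{AnikushinR} computed an upper estimate of the largest uniform Lyapunov
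exponent on $\mathcal A$ that agrees with the exponent of $O_+$ to five decimal
places, and concluded that the dimension is attained at $O_+$. However, an estimate
with a positive gap does not exclude an orbit with a slightly larger exponent.

Our main result (Theorem~\ref{th:main}) is a proof of the equality
\[
  \dimL\mathcal A=\dimL O_+=1.35209\ldots,
\]
together with the fact that no other invariant measure on $\mathcal A$ has the same
exponent as $O_+$. It holds on an open set of parameters. We first derive two
shorter results that need no restriction on $0<|b|<1$
(Theorems~\ref{th:minus} and~\ref{th:two}); the proof of Theorem~\ref{th:main} is
independent of them. No numerical experiments are used: the decimal numbers below
are values of explicit expressions.

\section{Equilibria, attractors and finite-time Lyapunov dimension}

For $a>a_0=-(1-b)^2/4$ the map has the equilibria $O_\pm=(x_\pm,x_\pm)$, and its
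Jacobian matrix at $u=(x,y)$ is $J(u)$, where
\[
  x_\pm=\tfrac12\Big(b-1\pm\sqrt{(1-b)^2+4a}\Big),\qquad
  J(u)=\begin{pmatrix}-2x&b\\1&0\end{pmatrix}.
\]
The eigenvalues of $J(O_-)$ are
\[
  \Lambda=|x_-|+\sqrt{x_-^2+b}>1,\qquad \nu=-b/\Lambda .
\]
For $a>a_1=3(1-b)^2/4$ the point $O_+$ is a saddle with eigenvalues $-\lambda$ and
$\mu$, where
\[
  \lambda=x_++\sqrt{x_+^2+b}>1,\qquad \lambda\mu=b,\qquad \lambda-\mu=2x_+ .
\]

Throughout, $K$ is a nonempty compact set with $\varphi(K)=K$. We call it an
\emph{attractor} if it attracts all points of some neighborhood of itself.
Let $\sigma_1(t,u)\ge\sigma_2(t,u)$ be the singular values of $D\varphi^t(u)$.
The \emph{finite-time local Lyapunov dimension} $\dimL(t,u)$ is given by the
Kaplan--Yorke formula for the exponents $t^{-1}\ln\sigma_i(t,u)$
\cite{Kuznetsov,KLM}. Since $\sigma_1\sigma_2=|b|^t$, it is zero if $\sigma_1<1$, and
otherwise equals $d(\sigma_1^{1/t})$, where
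\[
  d(\rho)=1+\frac{\ln\rho}{\ln\rho-\ln|b|},\qquad\rho\ge1 .
\]
The \emph{finite-time Lyapunov dimension} and the \emph{Lyapunov dimension} of $K$ are
\[
  \dimL(t,K)=\sup_{u\in K}\dimL(t,u),\qquad
  \dimL K=\liminf_{t\to+\infty}\dimL(t,K),
\]
and $\dim_{\rm H}K\le\dimL K$ by the Douady--Oesterl\'{e} theorem~\cite{DouadyO}.

The function $d$ is increasing. Therefore an estimate
\begin{equation}\label{growth}
  \|D\varphi^t(u)\|\le C\rho^t\qquad(u\in K,\ t\ge0)
\end{equation}
with $\rho\ge1$ gives $\dimL K\le d(\rho)$. If, in addition, $K$ contains an
equilibrium with an eigenvalue of modulus $\rho$, then
\begin{equation}\label{twosided}
  d(\rho)\le\dimL(t,K)\le d(C^{1/t}\rho),\qquad \dimL K=d(\rho).
\end{equation}

\section{Analytical estimations for both signs of the shrinking parameter}

\subsection{Invariant sets containing $O_-$}

In~\cite{KLM} the Lyapunov dimension of a set $K\ni O_-$ is stated to be
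$d\big(|x_-|+\sqrt{x_-^2+|b|}\,\big)$. For $b<0$ the argument of $d$ here is a
singular value of the rescaled Jacobian matrix but not its eigenvalue, and the
equality already fails for $K=\{O_-\}$. The exact value is obtained with Leonov's
function $x+by$ and a different linear change of variables. For $b>0$ the following
statement is Leonov's theorem~\cite{Leonov}.

\begin{theorem}\label{th:minus}
Let $a>a_0$ and $0<|b|<1$. Then $\dimL K\le d(\Lambda)$ for every $K$, with equality
if $O_-\in K$.
\end{theorem}

\begin{proof}
Put $\eta=x-x_-$, $k=\sqrt{\Lambda/|\nu|}$, and let $S^{-1}$ have the columns
$(\Lambda,1)^*$ and $k(\nu,1)^*$. Then
\[
  SJS^{-1}=\begin{pmatrix}\Lambda&0\\0&\nu\end{pmatrix}
  -\frac{2\eta}{\Lambda-\nu}\begin{pmatrix}\Lambda&k\nu\\-\Lambda/k&-\nu\end{pmatrix}.
\]
Let $\sigma$ be the norm of this matrix. Summing the squares of its entries, we get
\begin{equation}\label{frob}
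  \sigma^2+b^2\sigma^{-2}-\Lambda^2-\nu^2
  =-4(\Lambda+\nu)\eta+4\,\frac{(\Lambda+|\nu|)^2}{(\Lambda-\nu)^2}\,\eta^2 .
\end{equation}
The function $W=x+by$ satisfies $W\circ\varphi-W=\beta\eta-\eta^2$, where
$\beta=\Lambda+\nu+b-1=(\Lambda-1)(1-\nu)>0$. We claim that
\[
  \frac{(\Lambda+|\nu|)^2}{(\Lambda-\nu)^2}\le\frac{\Lambda+\nu}{\beta}.
\]
For $b>0$ we have $\nu<0$, and the claim is $\beta\le\Lambda+\nu$. For $b<0$ we have
$\nu>0$, and it follows from
\[
  (\Lambda-\nu)^2-(\Lambda+\nu)\beta=\nu(\Lambda-1)^2+\Lambda(1-\nu)^2>0 .
\]
So the right-hand side of \eqref{frob} is at most
$-4(\Lambda+\nu)\beta^{-1}(W\circ\varphi-W)$. The left-hand side is convex in
$\ln\sigma$, and hence is at least $2(\Lambda^2-\nu^2)(\ln\sigma-\ln\Lambda)$. Thus
\[
  \ln\sigma+V\circ\varphi-V\le\ln\Lambda,\qquad V=\frac{2W}{\beta(\Lambda-\nu)} .
\]
Summation along a trajectory in $K$ gives \eqref{growth} with $\rho=\Lambda$.
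\end{proof}

For example, for $a=2.1$, $b=-0.3$ the exact value is $1.5520\ldots$ instead of
$1.5569\ldots$

\subsection{Arbitrary attractors}

On an attractor, self-excited or hidden, expansion is limited by the degree of the map.

\begin{theorem}\label{th:two}
Let $a\in\mathbb R$ and $0<|b|<1$. If all points of a neighborhood of $K$ have bounded
forward trajectories, in particular if $K$ is an attractor, then \eqref{growth} holds
with $\rho=2$, and
\[
  \dimL K\le1+\frac{\ln2}{\ln2-\ln|b|}.
\]
\end{theorem}

\begin{proof}
Take a closed $\varepsilon$-neighborhood of $K$ consisting of such points, and
$R\ge3+|a|$ such that it lies in the square $|x|,|y|\le R$. If $|x|>R$ and
$|x|\ge|y|$, then $|a+by-x^2|\ge2|x|$, so a trajectory that leaves the square is
unbounded. Hence, for $u\in K$ and a unit vector $v$, both coordinates of
$\varphi^t(u+\varepsilon sv)$ are bounded by $R$ for $s\in[-1,1]$. They are
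polynomials in $s$ of degree at most $2^t$. Bernstein's inequality (see,
e.g.,~\cite{BorweinE}) states that $|f'(0)|\le n\max_{[-1,1]}|f|$ for a polynomial
$f$ of degree at most $n$. It gives
$\|D\varphi^t(u)v\|\le\sqrt2\,R\varepsilon^{-1}2^t$.
\end{proof}

For $b=0.3$ this estimate is $1.3653\ldots$ for all $a$. The number $2$ cannot be
lowered uniformly in the parameters. Indeed, let $3/4<a<2$ and
$a<R_0<(1+\sqrt{1+4a})/2$. For small $|b|$ the square $[-R_0,R_0]^2$ is mapped into
itself and has $O_+$ in its interior, while $\lambda\to2$ as $(a,b)\to(2,0)$.
The value $\ln2$ was reported by Sprott~\cite{Sprott} as the largest Lyapunov exponent
over the parameters of the map. An opposite bound by the degree holds for maps of
maximal entropy~\cite{BedfordS}.

\section{The Lyapunov dimension of the attractor: exact value}

\begin{theorem}\label{th:main}
Let either $(a_*,b_*)=(1.4,\,0.3)$, or $a_*\in(3/4,2)$ and $b_*=0$. Then for all
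$(a,b)$ with $b>0$ in some neighborhood of $(a_*,b_*)$, and for every compact
invariant set $K\not\ni O_-$, estimate \eqref{growth} holds with $\rho=\lambda$. Hence
\begin{equation}\label{main}
  \dim_{\rm H}K\le\dimL K\le\dimL O_+=1+\frac{\ln\lambda}{\ln\lambda-\ln b},
\end{equation}
and $\dimL K=\dimL O_+$ if $O_+\in K$. Every ergodic invariant probability measure on
$K$, other than the one concentrated at $O_+$, has its largest Lyapunov exponent
strictly less than $\ln\lambda$.
\end{theorem}

\begin{corollary}
For $a=1.4$, $b=0.3$ we have $\dimL\mathcal A=1.35209\ldots$ and
$0\le\dimL(t,\mathcal A)-\dimL\mathcal A=O(1/t)$.
\end{corollary}

This follows from \eqref{twosided}. It does not depend on whether a typical trajectory
in $\Pi$ is chaotic or tends to a long stable cycle (see~\cite{GaliasT}).

For the parameters of Theorem~\ref{th:main} we have $\Lambda>2$, so by
Theorem~\ref{th:two} no attractor contains $O_-$. Thus every attractor satisfies
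$\dimL K\le\dimL O_+<\dimL O_-$. In particular, the conjecture that the Lyapunov
dimension of a self-excited attractor is at most that of an equilibrium which excites
it~\cite{Kuznetsov,KLM} holds here, whichever equilibrium that is.

The proof uses a state-dependent metric; for the general theory of such metrics see
\cite{KawanMP,Anikushin}. Ours is modeled on the classical metric $dx^2/(4-x^2)$, in
which the map $x\mapsto2-x^2$ expands by exactly $2$~\cite{UlamN}. For the canonical
parameters it also depends on the last few steps of the trajectory. This is related in
spirit to the use of transition graphs in~\cite{AnikushinR}.

\subsection{Change of variables}

From now on $0<b<1$ and $a>a_1$, so $0<\mu<1$. Put
\[
  X=x_+-x,\qquad Y=x_+-y,\qquad Z=X+\lambda Y .
\]
A prime denotes the value at $\varphi(u)$, and a subscript $t\in\mathbb Z$ the value at
$\varphi^t(u)$. Map \eqref{henon} becomes
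\begin{equation}\label{normal}
  X'=X^2-\lambda X+\mu Z,\qquad Y'=X,\qquad Z'=X^2+\mu Z .
\end{equation}
On $K$ we get $Z=\sum_{k\ge0}\mu^kX_{-1-k}^2\ge Y^2$. Since $\lambda Y=Z-X$, this gives
\begin{equation}\label{parabola}
  Z=Y^2+\mu Z_{-1}\ge Y^2,\qquad X^2\le Z(\lambda^2+2X-Z)\qquad\text{on }K .
\end{equation}

\begin{lemma}\label{lem:past}
If $O_-\notin K$ and $\xi>2b$, then each trajectory in $K$ has $X_t\le\xi$ for
infinitely many $t<0$.
\end{lemma}

\begin{proof}
Otherwise $X\ge\xi$ on the $\alpha$-limit set of the trajectory, which is a nonempty
compact invariant subset of $K$. For $\eta=x-x_-$ we have
$(X_t+1-b)\eta_t=\eta_{t+1}-b\eta_{t-1}$. So on this set
$(\xi+1-b)\max|\eta|\le(1+b)\max|\eta|$. Hence $\eta\equiv0$ there, and $O_-\in K$.
\end{proof}

\subsection{Construction of the metric}

Let
\[
  c=\frac{\lambda+\mu}{2},\qquad L=\frac{\lambda(\lambda+1)c}{2},\qquad
  G=\begin{pmatrix}4X+\lambda^2+4\mu^2&2Y-\lambda+4\mu\\2Y-\lambda+4\mu&5\end{pmatrix}.
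\]
Then $\det G=20(Z-Y^2)+16(Y-c)^2$. If $Z=Y^2$ at a point of $K$, then \eqref{parabola}
gives $Z_{-1}=0$ and $Y=X_{-1}=0$. Hence $G$ is positive definite on $K$, uniformly by
compactness.

We look for a Borel \emph{weight} $\ell$ on $K$, lying between two positive constants,
such that $P=\ell G$ satisfies
\begin{equation}\label{lmi}
  \lambda^2P'-JPJ^*\ \text{ is positive semidefinite on $K$ and positive definite on }
  K\setminus\{O_+\}.
\end{equation}
This implies Theorem~\ref{th:main}. Indeed, \eqref{lmi} says that the function
$\psi=\|(P')^{-1/2}JP^{1/2}\|$ is at most $\lambda$ on $K$ and less than $\lambda$ off
$O_+$. By the chain rule,
\[
  \|D\varphi^t(u)\|\le C\,\psi_0\psi_1\cdots\psi_{t-1}\le C\lambda^t ,
\]
and the statement on measures follows from Birkhoff's theorem for $\ln\psi$.

To write \eqref{lmi} explicitly, represent an arbitrary vector as
$\theta=\big(q,\;2p-(2X-\lambda)q\big)^*$ and put $r=p+(c-X)q$. Since
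$-2x=2X-\lambda+\mu$, we have $J^*\theta=(2p+\mu q,\;\lambda\mu q)^*$. Substitution gives
$\theta^*G'\theta=4D$ and $\theta^*JGJ^*\theta=4N$, where
\begin{align*}
  D&=p^2+\mu Zq^2+4r^2,\\
  N&=(4X+\lambda^2)p^2+2\mu(X+Z)pq+\mu^2Zq^2+4\mu^2(p+cq)^2 .
\end{align*}
So \eqref{lmi} is a condition on the quadratic form
\[
  \Delta=\lambda^2\ell'D-\ell N
\]
in the variables $(p,q)$. We check it in two ways.

First, for the basic weight $\ell=L-X$, $\ell'=L-X'$, the choice of $L$ gives
\[
  \lambda^2\ell'-(4X+\lambda^2)\ell=(4-\lambda^2)X^2-\mu\lambda(\lambda+1)X-\lambda^2\mu Z .
\]
Using also $p+cq=Xq+r$, we obtain the identity
\begin{equation}\label{identity}
\begin{aligned}
  \Delta={}&(4-\lambda^2)X^2p^2+4\lambda^2\ell'r^2+\mu ZT\\
  &-\mu Xp\big[(\lambda^2+\lambda-2)Xq+\lambda(\lambda+1)r\big]-4\mu^2\ell(Xq+r)^2,
\end{aligned}
\end{equation}
where $T=(\lambda^2\ell'-\mu\ell)q^2-2\ell pq-\lambda^2p^2$. Apart from $\mu ZT$, all
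terms are of at least second order in $(X,r)$. This is why the estimate can be exact at
$O_+$.

Second, for arbitrary weights, identify the forms with their matrices and put
\begin{equation}\label{QM}
\begin{aligned}
  Q=\det D&=5\mu Z+4(X-c)^2,\\
  M=\operatorname{tr}\big((\operatorname{adj}D)N\big)
   &=(4X+\lambda^2+4\mu^2)\big(\mu Z+4(X-c)^2\big)\\
   &\quad+8\mu(X-c)(X+Z+4\mu c)+5\mu^2(Z+4c^2).
\end{aligned}
\end{equation}
If $D$ and $N$ are positive definite, as they are on $K$, then $M>0$ and
$N\le(M/Q)D$. In this case, for $\ell>0$,
\begin{equation}\label{trace}
  E:=\lambda^2\ell'Q-\ell M>0\quad\Longrightarrow\quad\Delta\text{ is positive definite}.
\end{equation}

\subsection{Small values of the shrinking parameter}

Here we prove Theorem~\ref{th:main} for $b_*=0$, using the weight $\ell=L-X$.
At the limit parameters $\mu=0$ and $\lambda=\sqrt{1+4a_*}-1\in(1,2)$. Considering a
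point of $K$ with the largest $|x|$ shows that $|x|,|y|\le3+|a|$ on $K$. So $X$ and $Z$
are uniformly bounded, and the constants below do not depend on $K$ or on $(a,b)$ near
$(a_*,0)$.

We first show that the weight is positive. Let $f(X)=X^2-\lambda X$. By \eqref{normal},
$X\ge-\lambda^2/4$ on $K$. At the limit parameters fix $X^*$ such that
\[
  f(-\lambda^2/4)=\tfrac1{16}\lambda^4+\tfrac14\lambda^3<X^*<L=\tfrac14\lambda^2(\lambda+1).
\]
Since $0<X^*<\lambda+1$, we have $f(X^*)<X^*$; also $f(\lambda)=0$. By convexity,
$f<X^*$ on $[-\lambda^2/4,\max\{X^*,\lambda\}]$. Hence, for nearby parameters,
$X\le\max\{X^*,\lambda\}$ implies $X'<X^*$ on $K$. Lemma~\ref{lem:past} with
$\xi=\lambda$ now gives $X<X^*$ on all of $K$. Thus $\ell$ and $\ell'$ are bounded below
by a positive constant.

Normalize $q^2+r^2=1$ and put $\omega=X^2p^2+r^2$. The second line of \eqref{identity} is
$O(\mu|X|\sqrt\omega+\mu^2X^2+\mu^2r^2)$, and $X^2=O(Z)$ by \eqref{parabola}. So for
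small $\mu$ there are positive constants $c_1,C_1,C_2$ with
\[
  \Delta\ge c_1\omega+\mu ZT-C_1\mu^2X^2\ge c_1\omega+\mu Z(T-C_2\mu).
\]
At the limit parameters, $\omega=0$ means that $r=0$, $q^2=1$, and $X=0$ or
$X=\lambda/2$. The corresponding values of $T$ are
\[
  (\lambda^2+\lambda)L-\lambda^4/4>0,\qquad \lambda^2(L+\lambda^2/4)>0 .
\]
By compactness there is $\omega_0>0$ such that, for nearby parameters, $T>C_2\mu$
whenever $\omega\le\omega_0$. For $\omega\ge\omega_0$ we have
$\Delta\ge c_1\omega_0-O(\mu)>0$. Therefore $\Delta\ge0$, and equality requires $Z=0$,
that is, $u=O_+$. This proves \eqref{lmi}.\qed

\subsection{Canonical parameters: localization of invariant sets}

Now let $a=1.4$, $b=0.3$. Then, to six decimal places,
\[
  x_+=0.883896,\quad\lambda=1.923739,\quad\mu=0.155946,\quad c=1.039843,\quad L=2.924303 .
\]
Define the \emph{type} of $u\in K$ as the number $k\ge0$ for which
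$X_{-1},\dots,X_{-k}>1.1$ and $X_{-k-1}\le1.1$. It is finite by Lemma~\ref{lem:past}.
Type $0$ means that $Y\le1.1$. The image of a point of type $k$ has type $0$ if
$X\le1.1$, and type $k+1$ otherwise.

\begin{lemma}\label{lem:loc}
Let $O_-\notin K$. Then $X>-0.9$ on $K$, and only the types $0,1,2,3$ occur. For these
types, respectively,
\[
  X<2.7,\qquad X<2.25,\qquad X<1.9,\qquad X<0.95 .
\]
If $X>1.1$, then for the types $0,1,2$, respectively,
\[
  0.4X-0.25\le Z\le1.7,\qquad Z\ge1.6X+3.7,\qquad Z\ge1.8X+2.7 .
\]
\end{lemma}

\begin{proof}
For $0<\kappa<1$, \eqref{parabola} gives
$Z-\kappa X\ge(1-\kappa)Y^2+\kappa\lambda Y\ge-\kappa^2\lambda^2/(4-4\kappa)$. Thus
\begin{equation}\label{tangents}
  Z>0.3X-0.12,\qquad Z>0.4X-0.25\qquad\text{on }K .
\end{equation}
Let $m=(\lambda-0.3\mu)/2<0.94$; then $m^2+0.12\mu=0.8994\ldots$ By the first
inequality in \eqref{tangents},
\begin{equation}\label{tip}
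  X=Y^2-\lambda Y+\mu Z_{-1}>(Y-m)^2-0.9 .
\end{equation}

\emph{Bounds on $X$.} We have $X_{t+1}=g(X_t)+bX_{t-1}$, where $g(X)=X^2-2x_+X$
increases for $X\ge1.1$. Suppose $X_0\le1.1$ and put $\delta=X_0+0.9\in(0,2]$.
By \eqref{tip}, $X_{-1}<0.94+\sqrt\delta$. Since $\delta^2\le2\delta$ and
$b^2<4\cdot0.016\cdot1.41$,
\[
  X_1<2.684-3.56\delta+\delta^2+b\sqrt\delta
  \le2.684-1.56\delta+b\sqrt\delta<2.7-0.15\delta .
\]
If $X_1>1.1$, then $g(2.7)-g(X_1)>2.03\,(2.7-X_1)>b\delta$, and so
$X_2<g(2.7)-0.9b<2.25$. If also $X_2>1.1$, then $X_3<g(2.25)+2.7b<1.9$.
If also $X_3>1.1$, then $X_4<g(1.9)+2.25b<0.95$. This proves the four bounds and
excludes higher types.

\emph{Bounds on $Z$.} Let $X>1.1$. For type $0$ the lower bound is in \eqref{tangents}.
Everywhere on $K$ we have $\mu Z<2.7\mu(1+\lambda)<1.24$. If $Z>1.7$, then
$Y=(Z-X)/\lambda>-0.52$ and $Y^2=Z-\mu Z_{-1}>0.46$, so $0.67<Y\le1.1$. But then
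$X=Y^2-\lambda Y+\mu Z_{-1}<-0.83+1.24$, a contradiction.

For types $1$ and $2$ we have $Y>\lambda/2$, and therefore
\[
  Z=X+\lambda^2/2+\lambda\sqrt{X+\lambda^2/4-\mu Z_{-1}} .
\]
For type $1$, $Z_{-1}\le1.7$ by the previous case, so
$Z>X+\lambda^2/2+\lambda\sqrt{X+0.65}$. This concave function exceeds $1.6X+3.7$ at
$X=1.1$ and at $X=2.25$ ($5.49>5.46$ and $7.37>7.3$), and hence between them.
For type $2$, $Z_{-1}<2.25+2.7\lambda$, so $Z>X+\lambda^2/2+\lambda\sqrt{X-0.24}$.
This concave function exceeds $1.8X+2.7$ at $X=1.1$ and at $X=1.9$ ($4.73>4.68$ and
$6.22>6.12$).
\end{proof}

\subsection{Canonical parameters: verification of the matrix inequality}

Define the weight by
\[
  \ell=\begin{cases}
    L-X&\text{for type }0,\\
    3.3-X&\text{for type }1,\\
    2.8&\text{for type }2,\\
    3+3X&\text{for type }3.
  \end{cases}
\]
By Lemma~\ref{lem:loc}, $0.2<\ell<6$ on $K$. In each case below we fix $X$ and use
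concavity or monotonicity in $Z$ to reduce \eqref{lmi} to inequalities in one variable.
Ten of them state that $E>0$ on a line segment. They are proved in the Appendix, and we
refer to them by their rows in Table~\ref{tab}.

\emph{Transition $0\to1$.} The function $E$ is concave in $Z$, because the coefficient
of $Z^2$ is $-5\lambda^2\mu^2$. By rows 1 and 2 it is positive for $Z=0.4X-0.25$ and for
$Z=1.7$. So it is positive between these values, and \eqref{trace} applies.

\emph{Transitions $1\to0$, $2\to0$, $3\to0$.} Here $-0.9<X\le1.1$ and $Y>1.1$, so
\eqref{parabola} gives
\begin{equation}\label{strip}
  X+2.1\le Z\le2X+3.75 .
\end{equation}
The weight $\ell$ does not exceed the function $\bar\ell(X)$ that equals $3.3-X$ on
$[-0.9,0.075]$, $3+3X$ on $(0.075,0.95]$, and $2.8$ on $(0.95,1.1]$. Rows 3--8 and
concavity in $Z$ give
\begin{equation}\label{stripE}
  \lambda^2(L-X')Q-\bar\ell M>0
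\end{equation}
for all $X\in[-0.9,1.1]$ and $Z$ satisfying \eqref{strip}. Since $M>0$ on $K$, we get
$E>0$.

\emph{Transition $1\to2$.} We have $5\mu\lambda^2>2.88$, and
$\partial_ZM=12\mu X-0.583\ldots$ lies in $(0,3.63)$ for $1.1\le X\le2.25$. Hence
$\partial_ZE>2.88\cdot2.8-2.2\cdot3.63>0$. Row 9 gives $E>0$ for $Z\ge1.6X+3.7$.

\emph{Transition $2\to3$.} For $1.1\le X\le1.9$ and $Z\ge1.8X+2.7$ we have $X'>-0.2$,
$\ell'>2.4$, $Q>3.6$ and $\partial_ZM<3$. Hence
\[
  \partial_ZE=3\mu\lambda^2Q+5\mu\lambda^2\ell'-2.8\,\partial_ZM>6+6.9-8.4>0 ,
\]
and row 10 gives $E>0$.

\emph{Transition $0\to0$.} This case contains $O_+$. Here $-0.9<X\le1.1$ and $Y\le1.1$.
Since $\lambda^2+2X<6$, \eqref{parabola} gives
\[
  X^2/6\le Z\le X+1.1\lambda .
\]
For fixed $X,p,q$ the value of $\Delta$ is concave in $Z$, because the coefficient of
$Z^2$ is $-\lambda^2\mu^2q^2$. So it is enough to consider the two ends.

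At the upper end $Y=1.1$ and $Z-Y^2=X+0.906\ldots>0$, so $D$ and $N$ are positive
definite. This point satisfies \eqref{strip}, and $L-X<\bar\ell$. By \eqref{stripE} and
\eqref{trace}, $\Delta$ is positive definite there.

At the lower end, substitute $Z=X^2/6$ and $p=(X-c)q+r$ into \eqref{identity}. This gives
\[
  \Delta=\alpha_0(Xq)^2+2\alpha_1(Xq)r+\alpha_2r^2 ,
\]
where the $\alpha_i$ are quadratic polynomials in $X$. With coefficients rounded to four
decimal places,
\begin{align*}
  \alpha_0&=0.9503-0.9072X+0.1563X^2,\\
  \alpha_1&=0.1716-0.9110X+0.2290X^2,\\
  \alpha_2&=43.0042+27.6974X-14.9848X^2 .
\end{align*}
On $[-0.9,1.1]$ the functions $\alpha_0,\alpha_1$ decrease and $\alpha_2$ is concave.
Their values at $-0.9$, $0$ and $1.1$ show that $|\alpha_1|<1.2$ and
\[
  \alpha_0>0.94,\ \ \alpha_2>5.8\ \text{ on }[-0.9,0];\qquad
  \alpha_0>0.13,\ \ \alpha_2>42\ \text{ on }[0,1.1].
\]
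Thus $\alpha_0\alpha_2>5>\alpha_1^2$. So at the lower end $\Delta$ is positive
semidefinite, and it is positive definite if $X\ne0$. By concavity, $\Delta$ is positive
definite on the whole range except at $X=Z=0$, that is, except at $O_+$. This proves
\eqref{lmi} for the canonical parameters.

Finally, relations \eqref{normal}, \eqref{parabola}, \eqref{identity}, \eqref{QM} and the
representation of $\Delta$ through the $\alpha_i$ hold for all $0<b<1$, $a>a_1$. The
rest of the argument, including Lemma~\ref{lem:loc}, rests on finitely many strict
inequalities on compact intervals, with coefficients continuous in $(a,b)$. It therefore
remains valid in a neighborhood of $(1.4,0.3)$ that does not depend on $K$.
Theorem~\ref{th:main} is proved.\qed

\section{Conclusion}

The Lyapunov dimension of the H\'{e}non attractor with the canonical parameters is shown
to equal that of the equilibrium $O_+$, which proves the Eden conjecture for this
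attractor. The same formula holds near the canonical parameters and for $a\in(3/4,2)$
with small $b>0$. The sizes of these neighborhoods are not estimated here, and the full
domain of validity of \eqref{main} remains to be found. For all $0<|b|<1$, an estimate
independent of $a$ is obtained for every attractor, and the exact formula is established
for invariant sets containing $O_-$.

\section*{Appendix: polynomial inequalities}

For the canonical parameters, the quantities in \eqref{normal} and \eqref{QM} are, with
rounded coefficients,
\begin{align*}
  X'&=X^2-1.923739X+0.155946Z,\\
  \lambda^2Q&=14.80308X^2-30.78576X+16.00617+2.88561Z,\\
  M&=16X^3-16.83520X^2-14.78267X+16.11135+(1.87136X-0.58339)Z .
\end{align*}
In each row of Table~\ref{tab} the variable $Z$ is an affine function of $X$. So
$E=\lambda^2\ell'Q-\ell M$ is a quartic polynomial, which we expand at the listed point
$X^\circ$:
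\[
  E=e_0+e_1s+e_2s^2+e_3s^3+e_4s^4,\qquad s=X-X^\circ .
\]
The listed coefficients are within $0.01$ of the exact ones. Since $|s|\le1.7$ in all
rows, the resulting error in $E$ is less than $0.2$. With the listed coefficients, the
two quadratic inequalities
\[
  e_2+e_3s+e_4s^2\ge\gamma,\qquad e_0+e_1s+\gamma s^2>0.5
\]
hold on the interval of each row; it suffices to check the endpoints and the vertex.
Hence $E>0.3$ on each of the ten segments.

\begin{table}[h]
\caption{\label{tab}Coefficients of $E$ on the boundary segments.}
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{r|ccc|cr|rrrrr|r}
\hline\hline
 &$\ell$&$\ell'$&$Z$&range of $X$&$X^\circ$&$e_0$&$e_1$&$e_2$&$e_3$&$e_4$&$\gamma$\\
\hline
1&$L-X$&$3.3-X'$&$0.4X-0.25$&$[1.1,2.7]$&$1$&$0.60$&$-0.14$&$0.66$&$-0.90$&$1.20$&$0.4$\\
2&$L-X$&$3.3-X'$&$1.7$&$[1.1,2.7]$&$2.5$&$2.60$&$0.98$&$14.60$&$7.61$&$1.20$&$6$\\
3&$3.3-X$&$L-X'$&$X+2.1$&$[-0.9,0.1]$&$-0.5$&$1.62$&$3.31$&$27.34$&$-16.09$&$1.20$&$18$\\
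4&$3.3-X$&$L-X'$&$2X+3.75$&$[-0.9,0.1]$&$-0.5$&$5.40$&$13.00$&$29.08$&$-19.41$&$1.20$&$17$\\
5&$3+3X$&$L-X'$&$X+2.1$&$[0,0.95]$&$0.4$&$4.18$&$1.59$&$47.12$&$-49.52$&$-62.80$&$0$\\
6&$3+3X$&$L-X'$&$2X+3.75$&$[0,0.95]$&$0.4$&$15.22$&$-0.21$&$21.45$&$-60.33$&$-62.80$&$-31$\\
7&$2.8$&$L-X'$&$X+2.1$&$[0.9,1.1]$&$1$&$17.62$&$-14.92$&$-52.06$&$-49.94$&$-14.80$&$-58$\\
8&$2.8$&$L-X'$&$2X+3.75$&$[0.9,1.1]$&$1$&$26.92$&$-28.97$&$-72.45$&$-55.14$&$-14.80$&$-79$\\
9&$3.3-X$&$2.8$&$1.6X+3.7$&$[1.1,2.25]$&$2$&$4.26$&$-4.67$&$62.49$&$61.36$&$16.00$&$20$\\
10&$2.8$&$3+3X'$&$1.8X+2.7$&$[1.1,1.9]$&$1.7$&$4.55$&$4.24$&$76.25$&$107.44$&$44.41$&$27$\\
\hline\hline
\end{tabular}
\end{table}

\end{document}
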